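\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\refname}{Bibliography}

\begin{document}
\title[Tail asymptotics for toppling numbers]{Tail asymptotics for toppling numbers\\ in the high-dimensional Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract.}
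We add one grain at the origin to the stationary Abelian sandpile on $\Z^d$ and study the number $n(x)$ of topplings at a site $x$. For $d\ge5$, the size and the radius of the avalanche are known to have the tails of a critical branching random walk. Angel, Hutchcroft and J\'arai \cite{AHJ21} showed that the local time of this walk has an exponential tail in these dimensions, and they left the corresponding question for the sandpile open.

We answer it for $d\ge6$, and the answer differs from the branching one. For all large $k$ and all $x$, the probability that $n(x)\ge k$ is $\exp\{-\Theta(k^{(d-1)/2}(k+|x|))\}$. For $d=5$ and $x=0$ we identify the exponent up to a logarithmic factor. In loose analogy with the approach of \cite{GKS13} to higher moments, we derive a direct formula for the joint law of the heights at finitely many marked sites, in terms of spanning forests rooted at the marks. For $d\ge5$ it yields Gaussian concentration for all linear statistics of the heights.}
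\end{quote}

\section{Introduction}

\noindent Many lattice models at criticality are expected to resemble a critical branching random walk once the dimension is large. Examples are (1) percolation clusters, (2) lattice trees and the finite branches of the uniform spanning forest, and (3) avalanches in the Abelian sandpile. Such a comparison is usually tested on large-scale quantities, like the volume or the radius of a cluster. It is less clear whether it also predicts rare events at a single site.

The sandpile was introduced in \cite{BTW87} as a model of self-organised criticality. Its algebraic structure and its relation to spanning trees were found in \cite{D90,MD92}, and \cite{J18} is a survey. The model on the infinite lattice was constructed in \cite{AJ04,JR08}. Bounds on the avalanche exponents were proved in \cite{BHJ17}, and the mean-field tails of the size and the radius for $d\ge5$ were established in \cite{H20}. These results say little about how often one and the same site topples.

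In this paper we determine the tail of this {\it toppling number}. It is much lighter than the branching picture suggests, and its exponent depends on the dimension.

\subsection{The Abelian sandpile}\label{sec-model}

We write $|x|$ for the maximum norm on $\Z^d$, $\Delta u(x)=\sum_{y\sim x}[u(y)-u(x)]$ for the lattice Laplacian, and $\langle u,v\rangle=\sum_xu(x)v(x)$ and $\|u\|^2=\langle u,u\rangle$. Throughout, $d\ge3$. By $G(x)$ we denote the expected number of visits to $x$ of simple random walk started at $0$, so that $G(x)\le C(1+|x|)^{2-d}$. The constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line.

A configuration $\eta$ assigns to each site a number of grains, its {\it height}. A site of height at least $2d$ may {\it topple}, which means that it sends one grain to each neighbour. For finite $\Lambda\subset\Z^d$, a configuration $\eta\in\{0,\dots,2d-1\}^\Lambda$ is {\it recurrent} if
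\begin{equation}\label{rec}
\text{every non-empty }A\subset\Lambda\text{ contains a site $x$ with at most $\eta(x)$ neighbours in }A.
\end{equation}
The uniform distribution $\nu_\Lambda$ on the set $\Rcal_\Lambda$ of recurrent configurations is the stationary state of the sandpile in $\Lambda$. We use the following facts from \cite{AJ04,JR08}.
\begin{enumerate}
\item[(S1)] As $\Lambda\uparrow\Z^d$, the measures $\nu_\Lambda$ converge weakly to a translation invariant measure $\nu$ on $\{0,\dots,2d-1\}^{\Z^d}$.
\item[(S2)] Sample $\eta$ from $\nu$, add a grain at $0$, and topple as long as possible. Almost surely there are only finitely many topplings, and the final configuration $\eta'$ again has law $\nu$.
\item[(S3)] The number $n(x)$ of topplings at $x$ does not depend on the order of the topplings, and $\E[n(x)]\le G(x)/(2d)$.
\end{enumerate}
Here $\E$ is expectation under $\nu$. We put $p(j)=\nu(\eta(0)=j)$ and $\zeta=\E[\eta(0)]$. Counting grains gives
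\begin{equation}\label{balance}
\eta'=\eta+\delta_0+\Delta n .
\end{equation}

\subsection{Connection with branching random walk}

For $d\ge5$, the avalanche has at least $m$ topplings with probability of order $m^{-1/2}$, and it has radius at least $r$ with probability of order $r^{-2}$ \cite{H20}. It reaches a distant site $x$ with probability of order $|x|^{2-d}$, see \cite{BHJ17}. All three statements hold as well for a critical branching random walk.

The counterpart of $n(x)$ for the branching random walk is the total number $L(x)$ of particles that visit $x$. For non-trivial critical offspring laws with an exponential moment, Angel, Hutchcroft and J\'arai \cite{AHJ21} proved that
\begin{equation}\label{AHJ}
\mathbb P(L(x)\ge k)\asymp \e^{-\Theta(k)}(1+|x|)^{2-d}\quad(d\ge5),\qquad
\mathbb P(L(0)\ge k)=\e^{-\Theta(\sqrt k)}\quad(d=4).
\end{equation}
Related results for balls and for thick points are in \cite{AS24,BHJ23}. The authors of \cite{AHJ21} name the analogous questions for the sandpile as a motivation for their work, and they point out that these are open even in high dimensions. The only upper bound on $\nu(n(0)\ge k)$ that we know from the literature is $C/k$, which follows from (S3).

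\subsection{Tails of the toppling numbers}

Here is our main result.

\begin{theorem}[Tails of the toppling numbers]\label{thm-main}
Let $d\ge6$. There is $k_0=k_0(d)$ such that, for all integers $k\ge k_0$ and all $x\in\Z^d$,
\begin{equation}\label{main}
\exp\big\{-Ck^{\frac{d-1}2}(k+|x|)\big\}\le\nu\big(n(x)\ge k\big)\le\exp\big\{-ck^{\frac{d-1}2}(k+|x|)\big\}.
\end{equation}
In particular, $\nu(n(0)\ge k)=\exp\{-\Theta(k^{(d+1)/2})\}$.
\end{theorem}

Thus both features of \eqref{AHJ} fail for the sandpile. The tail in $k$ is lighter than exponential, and for large fixed $k$ the decay in $x$ is exponential rather than polynomial.

The upper bound rests on the following inequality. For a finitely supported $\varphi\colon\Z^d\to\R$, not identically zero, put
\[
\beta(\varphi)=\max_{x\in\supp\varphi}\ \sum_{y\in\supp\varphi}G(x-y)^2 .
\]
Note that $\beta(\varphi)\ge1$, and that $\beta(\varphi)\le C$ if $d\ge5$.

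\begin{theorem}[Concentration of the heights]\label{thm-conc}
For $d\ge3$ and every such $\varphi$,
\[
\E\big[\e^{\langle\varphi,\eta-\zeta\rangle}\big]\le\exp\big\{C\beta(\varphi)\|\varphi\|^2\big\}.
\]
\end{theorem}

We derive this from a formula for the joint law of the heights, Theorem~\ref{thm-formula} below. The proofs of Theorems~\ref{thm-main} and~\ref{thm-conc} are in Section~\ref{sec-proof}.

\subsection{Lower dimensions}

The lower bound in \eqref{main} holds for all $d\ge3$ and $k\ge1$. In dimensions four and five, our upper bounds do not match it.

\begin{theorem}\label{thm-low}
For all sufficiently large $k$,
\begin{align*}
\e^{-Ck^3}&\le\nu(n(0)\ge k)\le\e^{-ck^3/\log k}&&\text{if }d=5,\\
\e^{-Ck^{5/2}}&\le\nu(n(0)\ge k)\le\e^{-ck^{2/3}}&&\text{if }d=4.
\end{align*}
\end{theorem}

In both cases the tail is lighter than the one in \eqref{AHJ}. We do not know whether the logarithm is needed for $d=5$, nor the correct exponent for $d=4$. The decay in $x$ for $2\le k<k_0$ also remains open.

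\subsection{Discussion}

Let us explain informally where the exponent $(d+1)/2$ comes from. By \eqref{balance}, $\Delta n$ is bounded. Hence $n$ needs a distance of order $\sqrt k$ to fall from $k$ to $k/2$. On the other hand, $n$ is integer-valued and the avalanche is caused by a single grain. We will see that this forces the set $\{n\ge k/2\}$ to have diameter at least of order $k$. The smallest shape with both properties is a tube of length $k$ and width $\sqrt k$. If $n$ falls off across such a tube, then the density of sand inside drops by an amount of order one. So $\eta$ or $\eta'$ is atypical on a volume of order $k^{(d+1)/2}$. The branching random walk has no conservation law like \eqref{balance} and pays no such price.

Our way of bounding this price has a parallel in the method of G\"un, K\"onig and Sekulovi\'c \cite{GKS13} for branching random walks in random environment. Using the many-to-few lemma of \cite{HR17}, they replace a recursion for the higher moments by a direct formula, in which several marks are carried along a tree with numbered splitting vertices. The dominant term is the one in which the marks separate at once, and so higher moments reduce to powers of the first. Their formula does not apply to sandpiles, but ours also involves marks and a numbering. Here the marks are lattice sites, each mark carries one tree of a spanning forest, and the numbering is the order in which the marks burn in Dhar's test for \eqref{rec}. We bound the joint moments by products of first moments, with corrections indexed by trees and cycles on the marks. In a suitable range these corrections can be summed.

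Several ingredients have precedents. The exploration in Section~\ref{sec-formula} is an edge-by-edge version of the burning bijection of \cite{MD92}, as in \cite{CLB03}. For one mark, Theorem~\ref{thm-formula} is equivalent to Priezzhev's formula for the height probabilities \cite{P94}. Burning procedures adapted to a finite set of sites appear in \cite{JW14,GJ14}. Lemma~\ref{lem-neg} is an analogue for forests of the conditional correlation inequalities of \cite{BHK06}. Lemma~\ref{lem-path} uses the least action principle \cite{FLP10}, and the selection of points on a path in Section~\ref{sec-upper} follows schemes from \cite{PT15,GRS22}.

\section{A many-to-few-type formula for the heights via spanning forests}\label{sec-formula}

\noindent In this section we express the joint law of finitely many heights in terms of a random forest, and we deduce an approximate factorisation.

Fix a finite set $\Lambda\subset\Z^d$. We identify all sites outside $\Lambda$ to one vertex $\partial$ and keep the edges that have an endpoint in $\Lambda$. For a set $Q\subset\Lambda$ of {\it marks}, let $\Fcal_Q$ be the set of spanning forests of this graph in which every tree contains exactly one vertex of $Q\cup\{\partial\}$, its {\it root}. Let $\PP_Q$ be the uniform distribution on $\Fcal_Q$. We write $V_x=V_x(F)$ for the vertex set of the tree of $F$ with root $x$. Let $\Delta_\Lambda$ be the Laplacian in $\Lambda$ with zero boundary condition, and put $g_\Lambda=(-\Delta_\Lambda)^{-1}$. This matrix is positive definite, and $g_\Lambda(x,x)\le G(0)/(2d)$.

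Given $j\in\{0,\dots,2d-1\}^Q$, we call $F\in\Fcal_Q$ {\it $j$-admissible} if the marks can be numbered $x_1,\dots,x_q$ in such a way that, for each $i$, the site $x_i$ has at most $j_{x_i}$ neighbours in $V_{x_i}\cup\dots\cup V_{x_q}$.

\begin{theorem}\label{thm-formula}
For every $Q\subset\Lambda$ and $j\in\{0,\dots,2d-1\}^Q$,
\begin{equation}\label{formula}
\nu_\Lambda(\eta=j\text{ on }Q)=\det\big(g_\Lambda(x,y)\big)_{x,y\in Q}\;\PP_Q(F\text{ is $j$-admissible}).
\end{equation}
\end{theorem}

\begin{proof}
Fix an order of the edges. An {\it exploration} runs as follows. At the start, only $\partial$ is burnt. An edge is {\it available} if it has not been tested and exactly one of its endpoints is burnt; the other endpoint is its {\it head}. In each step the first available edge is tested. It is either accepted, in which case its head is burnt, or rejected. The exploration ends when no edge is available, and it is {\it complete} if all sites are burnt by then. For a complete exploration, let $f(x)$ be the number of rejected edges with head $x$.

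{\it Step 1: The relation $\eta=2d-1-f$ is a bijection between the complete explorations and $\Rcal_\Lambda$.} A complete exploration is recovered from $f$ by the rule
\begin{equation}\label{rule}
\text{accept an edge with head $x$ iff $f(x)$ edges with head $x$ have been rejected before.}
\end{equation}
The first site $x$ of a set $A$ to be burnt is the head of $f(x)+1$ edges coming from outside $A$. So it has at most $\eta(x)$ neighbours in $A$, and \eqref{rec} holds.

Conversely, let $\eta$ be recurrent and apply \eqref{rule} with $f=2d-1-\eta$. Suppose that the set $A$ of sites left unburnt is not empty. For each $x\in A$, all edges from $x$ to the outside of $A$ have been rejected, so there are at most $f(x)$ of them. Then every $x\in A$ has more than $\eta(x)$ neighbours in $A$, contrary to \eqref{rec}.

{\it Step 2: The complete explorations with $f=2d-1-j$ on $Q$ are in bijection with the $j$-admissible forests.} Given such an exploration, let $F$ consist of the accepted edges whose head is not in $Q$. Then $F\in\Fcal_Q$, and in each tree the root is burnt first. Number the marks in the order in which they are burnt. The site $x_i$ is the head of $2d-j_{x_i}$ edges whose other endpoints were burnt before $x_i$. These endpoints lie outside $V_{x_i}\cup\dots\cup V_{x_q}$, so $F$ is $j$-admissible. The exploration is recovered from $F$ and $j$ as follows: use \eqref{rule} if the head is in $Q$, and otherwise accept an edge iff it belongs to $F$.

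Now apply this recipe to an arbitrary $j$-admissible $F$. We have to show that the exploration is complete. A site outside $Q$ is burnt only through an edge of $F$. Hence, if a tree of $F$ has a burnt site, then its root is burnt. By the end that whole tree is burnt, since otherwise one of its edges would still be available. The set $A$ of unburnt sites is therefore a union of sets $V_x$ with $x\in Q$.

Suppose that $A\ne\emptyset$, and let $x_i$ be the first mark in $A$ in an admissible numbering. Then $A\subset V_{x_i}\cup\dots\cup V_{x_q}$, so at least $2d-j_{x_i}$ edges lead from $x_i$ to the outside of $A$. All of them have been rejected, which contradicts \eqref{rule}. So the exploration is complete, and $f=2d-1-j$ on $Q$. Its forest is contained in $F$ and has the same number of edges, hence it equals $F$.

{\it Step 3: Counting.} Steps 1 and 2 with $Q=\emptyset$ give $|\Rcal_\Lambda|=|\Fcal_\emptyset|$. By the matrix-tree theorem and Jacobi's identity for complementary minors,
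\[
\frac{|\Fcal_Q|}{|\Fcal_\emptyset|}=\frac{\det(-\Delta_{\Lambda\setminus Q})}{\det(-\Delta_\Lambda)}=\det\big(g_\Lambda(x,y)\big)_{x,y\in Q}.
\]
Together with Steps 1 and 2 for the given $Q$, this proves \eqref{formula}.
\end{proof}

Our next task is to separate the marks. We need two standard facts; see \cite[Chapter 4]{LP16}.
\begin{enumerate}
\item[(T1)] Let $T$ be a uniform spanning tree of a finite connected graph, and let $e$ be an edge with $0<\mathbb P(e\in T)<1$. The laws of $T$ given $e\in T$ and given $e\notin T$ admit a coupling $(T_1,T_0)$ with $T_1\setminus\{e\}\subset T_0$. This is the negative association theorem of Feder and Mihail \cite{FM92}, combined with Strassen's theorem.
\item[(T2)] For $x\in Q$, $\PP_Q(y\in V_x)$ is the probability that simple random walk from $y$ first hits $Q\cup\Lambda^{\rm c}$ at $x$. This follows from Wilson's algorithm.
\end{enumerate}
Under $\PP_Q$, the forest is a uniform spanning tree of the graph in which all roots are identified. Conditioning on the states of some edges amounts to contracting or deleting them. Hence (T1) applies to $\PP_Q$, also after such a conditioning.

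\begin{lemma}\label{lem-neg}
For each $x\in Q$, let $B_x$ be an event that depends only on $V_x$ and is decreasing in $V_x$. Then $\PP_Q(\bigcap_{x\in Q}B_x)\le\prod_{x\in Q}\PP_Q(B_x)$.
\end{lemma}

\begin{proof}
By induction it suffices to show that $B=B_x$ and $B'=\bigcap_{y\in Q'}B_y$ are negatively correlated whenever $Q'\subset Q\setminus\{x\}$. We reveal the tree of $x$ edge by edge. In each step we examine the first unexamined edge $e$ that has exactly one endpoint in the part of this tree found so far. Let $M_i$ and $M_i'$ be the conditional probabilities of $B$ and $B'$ after $i$ steps. These are martingales, which we keep constant once $V_x$ is determined. The final value of $M$ is the indicator of $B$.

Consider one step. If the state of $e$ is determined by the earlier steps, neither martingale moves. Otherwise, (T1) gives forests $F_1\ni e$ and $F_0\not\ni e$ with the two conditional laws and with $F_1\setminus\{e\}\subset F_0$. In $F_1$, the edge $e$ belongs to the tree of $x$. Therefore $V_y(F_1)\subset V_y(F_0)$ for all roots $y\ne x$, including $\partial$. Taking complements, $V_x(F_1)\supset V_x(F_0)$. Thus the presence of $e$ makes $B$ less likely and $B'$ more likely, in the weak sense. It follows that $(M_{i+1}-M_i)(M'_{i+1}-M'_i)\le0$. The covariance of the two indicators is the sum over $i$ of the expectations of these products, so it is non-positive.
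\end{proof}

\begin{corollary}\label{cor-fact}
For every finite $Q\subset\Z^d$ and $j\in\{0,\dots,2d-1\}^Q$,
\begin{equation}\label{fact}
\nu(\eta=j\text{ on }Q)\le\prod_{x\in Q}\Big(p(j_x)+C\sum_{z\in Q\setminus\{x\}}G(x-z)^2\Big).
\end{equation}
\end{corollary}

\begin{proof}
Let $\Lambda\supset Q$ be finite, and let $D_x$ be the number of neighbours of $x$ in $V_x$. A $j$-admissible forest satisfies $D_x\le j_x$ for all $x\in Q$. Theorem~\ref{thm-formula}, Hadamard's inequality and Lemma~\ref{lem-neg} give
\begin{equation}\label{step1}
\nu_\Lambda(\eta=j\text{ on }Q)\le\prod_{x\in Q}g_\Lambda(x,x)\,\PP_Q(D_x\le j_x).
\end{equation}
For a single mark, Theorem~\ref{thm-formula} reads
\begin{equation}\label{single}
\nu_\Lambda(\eta(x)=j_x)=g_\Lambda(x,x)\,\PP_{\{x\}}(D_x\le j_x).
\end{equation}

To compare $\PP_Q$ with $\PP_{\{x\}}$, add the marks $z\in Q\setminus\{x\}$ one at a time. Each time, apply (T1) to an auxiliary edge from $z$ to $\partial$. The presence of this edge makes $z$ a root, and its absence gives the previous law. We obtain a coupling in which the forest with law $\PP_Q$ is contained in the one with law $\PP_{\{x\}}$. In this coupling the two sets $V_x$ are nested, and so
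\[
\PP_Q(D_x\le j_x)-\PP_{\{x\}}(D_x\le j_x)\le\sum_{y\sim x}\big[\PP_{\{x\}}(y\in V_x)-\PP_Q(y\in V_x)\big].
\]
By (T2), each summand is at most the probability that the walk from $y$ visits some $z\in Q\setminus\{x\}$ and afterwards $x$. This is at most $\sum_zG(y-z)G(x-z)$. Since $G$ is superharmonic, $G(y-z)\le2d\,G(x-z)$. Insert these estimates and \eqref{single} into \eqref{step1}, and let $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{remark}
For $x\ne y$, \eqref{fact} bounds each difference $\nu(\eta(x)=i,\eta(y)=j)-p(i)p(j)$ from above by $CG(x-y)^2$. These differences sum to zero over $i$ and $j$, so the bound also holds for their absolute values. In particular, all height correlations are summable for $d\ge5$. For height zero, the faster decay $|x-y|^{-2d}$ is known \cite{MD91}.
\end{remark}

\section{Proof of the main result}\label{sec-proof}

\noindent We first prove Theorem~\ref{thm-conc} in Section~\ref{sec-conc}. The lower and the upper bounds in Theorems~\ref{thm-main} and~\ref{thm-low} follow in Sections~\ref{sec-lower} and~\ref{sec-upper}.

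\subsection{Concentration of the heights}\label{sec-conc}

\begin{proof}[Proof of Theorem~\ref{thm-conc}]
Write $\beta=\beta(\varphi)$, and let $\eps\in(0,1/(2d)]$ be a constant to be chosen. A site with $|\varphi(x)|>\eps/\beta$ contributes at most $2d|\varphi(x)|\le(2d/\eps)\beta\varphi(x)^2$ to $\langle\varphi,\eta-\zeta\rangle$. We may therefore discard these sites, keep the value of $\beta$, and assume that $|\varphi|\le\eps/\beta$. All sites below range over $\supp\varphi$.

Put $b_x=0$ if $\varphi(x)>0$ and $b_x=2d-1$ otherwise, and define $\psi_x(j)=\e^{\varphi(x)(j-b_x)}-1$ for $0\le j\le 2d-1$. The exponent lies in $[0,1]$. Hence $0\le\psi_x\le4d|\varphi(x)|$, and
\begin{equation}\label{mx}
m_x:=\E[\psi_x(\eta(x))]\le\varphi(x)(\zeta-b_x)+4d^2\varphi(x)^2 .
\end{equation}
Let $\kappa(x,y)=G(x-y)^2$ for $x\ne y$, and $\kappa(x,x)=0$. Expanding the product and using Corollary~\ref{cor-fact}, we get
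\begin{equation}\label{expand}
\E\Big[\prod_x\big(1+\psi_x(\eta(x))\big)\Big]\le\sum_Q\prod_{x\in Q}\Big(m_x+\theta_x\sum_{y\in Q}\kappa(x,y)\Big).
\end{equation}
Here $\theta_x=C_1|\varphi(x)|$, with a constant $C_1$ that does not depend on $\eps$ and is so large that $m_x\le\theta_x$. We choose $\eps\le1/(4C_1)$. Then $(\kappa\theta)(x):=\sum_y\kappa(x,y)\theta_y\le1/4$ for all $x$.

The right-hand side of \eqref{expand} is a sum over directed graphs on sets $Q$ of marks. Each mark $x$ is either a root, with weight $m_x$, or it points to one other mark $y$, with weight $\theta_x\kappa(x,y)$. A connected component is either a rooted tree or a cycle of length at least two with trees attached to it. Dropping the constraint that components are disjoint, we bound \eqref{expand} by $\exp\{W_{\rm tree}+W_{\rm cyc}\}$, where the two terms are the total weights of the components of the two types.

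Let $\tau^{(h)}_x$ be the total weight of the trees with root $x$ and depth at most $h$, omitting the weight of $x$ itself. Then $\tau_x^{(0)}=1$, and decomposing at the root gives
\[
\tau^{(h+1)}_x\le\exp\Big\{\sum_y\theta_y\kappa(y,x)\tau^{(h)}_y\Big\}.
\]
By induction, $\tau_x^{(h)}\le\e^{2(\kappa\theta)(x)}\le1+4(\kappa\theta)(x)\le2$ for all $h$. Consequently,
\[
W_{\rm tree}\le\sum_xm_x+4\langle\theta,\kappa\theta\rangle .
\]
For a cycle $(x_1,\dots,x_l)$ we bound $\kappa(x_l,x_1)$ by $G(0)^2$ and sum over $x_l,\dots,x_3$ in this order. Each of these sums gives a factor of at most $1/2$. With $x_{l+1}=x_1$, this yields
\[
W_{\rm cyc}\le\sum_{l\ge2}\sum_{x_1,\dots,x_l}\prod_{i=1}^l2\theta_{x_i}\kappa(x_i,x_{i+1})\le4G(0)^2\langle\theta,\kappa\theta\rangle\sum_{l\ge2}2^{2-l}.
\]
Finally, $2\theta_x\theta_y\le\theta_x^2+\theta_y^2$ implies $\langle\theta,\kappa\theta\rangle\le\beta\|\theta\|^2$. Altogether,
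\[
\log\E\big[\e^{\sum_x\varphi(x)(\eta(x)-b_x)}\big]\le\sum_xm_x+C\beta\|\varphi\|^2,
\]
and the theorem follows from \eqref{mx}.
\end{proof}

Both $\eta$ and $\eta'$ have law $\nu$. If $\langle\varphi,\eta-\eta'\rangle\ge r$, then $\langle\varphi,\eta-\zeta\rangle\ge r/2$ or $\langle-\varphi,\eta'-\zeta\rangle\ge r/2$. The exponential Chebyshev inequality therefore gives
\begin{equation}\label{gauss}
\nu\big(\langle\varphi,\eta-\eta'\rangle\ge r\big)\le2\exp\Big\{-\frac{c\,r^2}{\beta(\varphi)\|\varphi\|^2}\Big\},\qquad r>0.
\end{equation}

\subsection{Proof of the lower bound}\label{sec-lower}

We show that a few crosses of tubes, filled to the maximal height, force $k$ topplings. For $m\in\Z$ let $b(m)=|m|(|m|-1)/2$. The second difference $b(m+1)-2b(m)+b(m-1)$ equals $1$ for $m\ne0$ and $0$ for $m=0$. For $y\in\Z^d$ put
\[
\Phi_i(y)=\sum_{l\ne i}b(y_l),\qquad\Phi(y)=\min_{1\le i\le d}\Phi_i(y).
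\]
The minimum is attained at any $i$ with $|y_i|=|y|$, and $\Phi$ vanishes on the coordinate axes. For integers $L\ge k\ge1$ define the cross
\[
S=\{y\in\Z^d\colon\Phi(y)<k,\ |y|\le L\},\qquad\text{so that}\quad|S|\le CLk^{(d-1)/2}.
\]

\begin{lemma}\label{lem-cross}
Let $u\colon\Z^d\to\N_0$ satisfy $\Delta u\le0$ on $S$. Assume that $\Delta u(0)<0$ or that $u(0)\ge k$. Then $u(y)\ge k$ for all $y$ on the coordinate axes with $|y|\le L-k$.
\end{lemma}

\begin{proof}
We prove by induction on $t=0,\dots,k$ that
\begin{equation}\label{ind}
u(y)\ge t-\Phi(y)\qquad\text{whenever }|y|\le L+1-t.
\end{equation}
The case $t=0$ is trivial, and the case $t=k$ implies the lemma. Assume \eqref{ind} for some $t<k$, and suppose that it fails for $t+1$. Among the sites where it fails, choose $y$ with minimal $\ell^1$-norm. Then $|y|\le L-t$ and $0\le u(y)\le t-\Phi(y)$. In particular, $y\in S$.

Choose $i$ with $|y_i|=|y|$, so that $u(y)\le t-\Phi_i(y)$. By \eqref{ind}, every neighbour $z$ of $y$ satisfies $u(z)\ge t-\Phi_i(z)$. Let $s$ be the number of non-zero coordinates of $y$. Exactly $s$ neighbours have smaller $\ell^1$-norm than $y$, and by minimality these satisfy $u(z)\ge t+1-\Phi_i(z)$. Hence
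\[
\Delta u(y)\ge s-\Delta\Phi_i(y)=s-\#\{l\ne i\colon y_l\ne0\}.
\]
If $y\ne0$, the right-hand side equals $1$, contrary to $\Delta u\le0$ on $S$. If $y=0$, we obtain $\Delta u(0)\ge0$ and $u(0)\le t<k$, contrary to the assumption.
\end{proof}

Now fix $x\in\Z^d$ and take $L=k+|x|$. Put $z_0=0$ and $z_i=(x_1,\dots,x_i,0,\dots,0)$, so that $z_d=x$, and let $U=\bigcup_{i=0}^{d-1}(z_i+S)$. On the event that $\eta=2d-1$ on $U$, \eqref{balance} gives $\Delta n\le-\delta_0$ on $U$. Lemma~\ref{lem-cross}, applied to $n(z_i+\cdot)$ for $i=0,\dots,d-1$ in turn, shows that $n(z_{i+1})\ge k$. Hence $n(x)\ge k$.

For $\Lambda\supset U$, raising all heights in $U$ to $2d-1$ preserves \eqref{rec}, and this map is at most $(2d)^{|U|}$-to-one. So the above event has $\nu_\Lambda$-probability at least $(2d)^{-|U|}$. By (S1),
\[
\nu(n(x)\ge k)\ge(2d)^{-|U|}\ge\exp\big\{-Ck^{(d-1)/2}(k+|x|)\big\}.
\]
This proves the lower bounds in Theorems~\ref{thm-main} and~\ref{thm-low}. \qed

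\subsection{Proof of the upper bound}\label{sec-upper}

We begin with a deterministic property of avalanches.

\begin{lemma}\label{lem-path}
If $n(x)\ge k\ge1$, then $\{n\ge k/2\}$ contains a nearest-neighbour path from $0$ to a site of norm $\max\{|x|,\lfloor k/2\rfloor\}$.
\end{lemma}

\begin{proof}
Let $h=\lceil k/2\rceil$, and let $D$ be the connected component of $x$ in the finite set $\{n\ge h\}$. Suppose that $u\colon\Z^d\to\Z$ satisfies $u\ge h-1$ on $D$ and on all neighbours of $D$, and that $\Delta u\le-\delta_0$ on $D$. We claim that $n\le u$ on $D$.

If not, consider the first moment at which some $y\in D$ topples for the $(u(y)+1)$-th time. Until then, each neighbour $z$ of $y$ has toppled at most $u(z)$ times; for $z\notin D$ this holds because $n(z)\le h-1$. So the height at $y$ is at most $\eta(y)+\delta_0(y)+\Delta u(y)\le2d-1$, and $y$ cannot topple. This proves the claim.

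If $0\notin D$, the claim applies to $u\equiv h-1$, which is absurd. Hence $0\in D$. Let $R=\max_{y\in D}|y|\ge|x|$. The claim applies to $u(y)=h+R-|y_1|$, and it gives $k\le n(x)\le h+R$. Thus $R\ge\lfloor k/2\rfloor$.
\end{proof}

Let $P=I+\Delta/(4d)$ be the transition operator of lazy simple random walk. It satisfies the standard bound $P^s(y,z)\le Cs^{-d/2}\e^{-c|y-z|^2/s}$ for $s\ge1$. By \eqref{balance}, $n-Pn=(\eta+\delta_0-\eta')/(4d)$. Hence, for every finitely supported probability measure $\mu$ and every $T\in\N$,
\begin{equation}\label{telescope}
\langle\mu,n\rangle=\frac1{4d}\sum_{s=0}^{T-1}\langle P^s\mu,\eta+\delta_0-\eta'\rangle+\langle P^T\mu,n\rangle .
\end{equation}
For a finite non-empty set $A\subset\Z^d$ we define the energy
\[
\Ecal_k(A)=\frac1{|A|^2}\sum_{a,a'\in A}\big(\sqrt k+|a-a'|\big)^{4-d}.
\]

\begin{lemma}\label{lem-energy}
Let $d\ge5$. For all sufficiently large $k$, uniformly in $A$,
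\[
\nu\big(n\ge k/2\text{ on }A\big)\le2\exp\{-ck^2/\Ecal_k(A)\}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be uniform on $A$, let $t=\lfloor k/2\rfloor$, and put $\varphi_T=\frac1{4d}\sum_{s=t}^{T-1}P^s\mu$ for $T>t$. Since $\eta+\delta_0-\eta'\le2d$, the terms with $s<t$ contribute at most $t/2\le k/4$ to \eqref{telescope}. Therefore
\[
\langle\mu,n\rangle\le\frac k4+\langle\varphi_T,\eta-\eta'\rangle+\varphi_T(0)+\langle P^T\mu,n\rangle .
\]
We have $\varphi_T(0)\le C$, and the last term vanishes as $T\to\infty$ because $n$ has finite support. So if $k$ is large and $n\ge k/2$ on $A$, then $\langle\varphi_T,\eta-\eta'\rangle\ge k/8$ for all large $T$. Moreover,
\[
\|\varphi_T\|^2\le\sum_{s\ge t}s\,\langle\mu,P^s\mu\rangle\le\frac C{|A|^2}\sum_{a,a'\in A}\sum_{s\ge t}s^{1-d/2}\e^{-c|a-a'|^2/s}\le C\Ecal_k(A).
\]
The lemma follows from \eqref{gauss}, the bound $\beta(\varphi_T)\le C$ and Fatou's lemma.
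\end{proof}

It remains to select, on the path from Lemma~\ref{lem-path}, a set of small energy from a small family of candidates. Let $k$ be large and put $w=\lceil\sqrt k\rceil$. We distinguish three cases.

\medskip
\underline{$d\ge6$:} Define
\[
s_j=\lceil w(3/2)^j\rceil,\qquad\ell_0=0,\qquad\ell_{j+1}=2\ell_j+s_j .
\]
Then $\ell_j=2^j\sum_{i<j}2^{-i-1}s_i\le4w2^j$. Put $R=\max\{|x|,\lfloor k/2\rfloor\}\ge(k+|x|)/4$, and let $m$ be the largest integer with $4w2^m\le R$. For large $k$ we have $m\ge0$, and
\begin{equation}\label{m}
\ell_m\le R,\qquad2^m\ge c\,(k+|x|)/\sqrt k .
\end{equation}

A {\it $j$-crossing} is a nearest-neighbour path that is stopped when it first reaches distance $\ell_j$ from its starting point. A $0$-crossing is a single site. A $(j+1)$-crossing from $y$ to $y'$ contains a $j$-crossing that starts at $y$ and, when traversed backwards, one that starts at $y'$. These two are at distance at least $\ell_{j+1}-2\ell_j=s_j$ from each other. By iteration, an $m$-crossing that starts at $0$ yields a set $A$ of $2^m$ of its sites. Let $\mathcal A$ be the family of all sets that arise in this way.

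The set $A$ is determined by the end points of the crossings used in its construction. There are $2^{m-j}$ crossings of level $j$, and each has at most $(2\ell_j+1)^d$ possible end points once its starting point is known. Hence
\[
|\mathcal A|\le\prod_{j=1}^m(9w2^j)^{d2^{m-j}}\le\exp\{C2^m\log k\}.
\]
For $a\in A$ and $0\le j<m$, exactly $2^j$ points of $A$ come from the same $(j+1)$-crossing as $a$ but from the other $j$-crossing. They are at distance at least $s_j$ from $a$. Since $(3/2)^{d-4}\ge9/4>2$,
\[
\Ecal_k(A)\le2^{-m}k^{(4-d)/2}\Big(1+\sum_{j\ge0}2^j(3/2)^{j(4-d)}\Big)\le C2^{-m}k^{(4-d)/2}.
\]
If $n(x)\ge k$, then by Lemma~\ref{lem-path} and \eqref{m} there is $A\in\mathcal A$ with $n\ge k/2$ on $A$. Lemma~\ref{lem-energy} and a union bound give
\[
\nu(n(x)\ge k)\le2\exp\big\{C2^m\log k-c2^mk^{d/2}\big\}.
\]
For $k\ge k_0(d)$ the second term in the exponent dominates, uniformly in $x$. By \eqref{m}, this proves the upper bound in \eqref{main}.

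\medskip
\underline{$d=5$:} Let $M=\lfloor k/(2w)\rfloor$, which is of order $\sqrt k$. If $n(0)\ge k$, Lemma~\ref{lem-path} provides sites $a_1,\dots,a_M$ with $|a_i|=iw$ and $n(a_i)\ge k/2$. There are at most $\exp\{C\sqrt k\log k\}$ choices for these sites. Since $|a_i-a_l|\ge|i-l|w$, their energy is at most
\[
\frac2{M\sqrt k}\sum_{i=0}^{M-1}\frac1{1+i}\le\frac{C\log k}k .
\]
Lemma~\ref{lem-energy} and a union bound give $\nu(n(0)\ge k)\le\e^{-ck^3/\log k}$ for large $k$.

\medskip
\underline{$d=4$:} Use \eqref{telescope} with $\mu=\delta_0$ and $T=\lceil\exp(k^{2/3})\rceil$, and put $\varphi=\frac1{4d}\sum_{s<T}P^s\delta_0$. Then
\[
n(0)=\langle\varphi,\eta-\eta'\rangle+\varphi(0)+\langle P^T\delta_0,n\rangle .
\]
Since $\sum_{s\ge0}P^s\delta_0=2G$, we have $0\le\varphi\le G$. Also, $\varphi$ is supported in $\{|y|\le T\}$. So both $\|\varphi\|^2$ and $\beta(\varphi)$ are at most $C\log T$. By (S3),
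\[
\E\big[\langle P^T\delta_0,n\rangle\big]\le\sum_{s\ge T}P^s(0,0)\le C/T .
\]
Markov's inequality and \eqref{gauss} now give, for large $k$,
\[
\nu(n(0)\ge k)\le\frac CT+2\exp\Big\{-\frac{ck^2}{(\log T)^2}\Big\}\le\e^{-ck^{2/3}}.
\]
This completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-low}. \qed

\end{document}
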